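# Near-Optimal Welfare in Multi-Unit Auctions with Interdependent Values

Claude

*Autonomous unpublished manuscript*

## Abstract

For selling $k$ identical units to bidders whose interdependent valuations are submodular over signals (SOS), Eden, Feldman, Fiat, Goldner, and Karlin (EC 2019) gave a universally truthful $4$-approximation to the optimal welfare. We determine how the best guarantee depends on the supply, up to a logarithmic factor in the loss. We give a universally truthful mechanism that obtains a $1-O(\log k/\sqrt k)$ fraction of the optimum. We also show that every truthful mechanism loses an $\Omega(1/\sqrt k)$ fraction, even for additive valuations.

Our main technical contribution is a recursive rule that repeatedly halves the bidders and divides each group's supply using the signals of the bidders outside it. We also treat the other extreme, $k=1$. There the optimal universally truthful ratio is exactly $3$, and the upper bound requires only subadditivity over signals.

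## 1 Introduction

In a multi-unit auction with interdependent values [MW82], a seller has $k$ identical units and each of $n$ bidders wants one. Bidder $i$ holds a private signal $s_i$, and her value is a publicly known increasing function $v_i(s_1,\dots,s_n)$ of all the signals. The goal is a truthful mechanism that maximizes welfare, the total value of the winners.

The difficulty is that a higher report by one bidder may help her competitors more than it helps her. For arbitrary valuations and one unit, no truthful mechanism beats a uniformly random choice of winner [EFFG18]. Eden, Feldman, Fiat, Goldner, and Karlin [EFF+19] therefore introduced valuations that are *submodular over signals* (SOS). They gave a $4$-approximation for every $k$, and a lower bound of $2$ using a single unit. Their mechanism is *universally truthful*, that is, a distribution over deterministic truthful mechanisms.

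Later work improved the constant under the weaker requirement of truthfulness in expectation. Amer and Talgam-Cohen [AT21] obtained $2$ for binary signals, and Lu, Sun, and Zhou [LSZ22] obtained $3.315$ for one unit. None of these guarantees improves as the supply grows. This leaves the following question:

> *As a function of the supply $k$, how much welfare must a truthful mechanism lose under SOS valuations?*

**Our results.** We show that the loss is $k^{-1/2}$, up to a logarithmic factor.

**Theorem 1.1.** *For SOS valuations and $k\ge2$ units, there is a universally truthful mechanism whose expected welfare is at least a $1-O(\log k/\sqrt k)$ fraction of the optimum at every signal profile. Its allocation is computed with $O(n\log k)$ value queries.*

**Theorem 1.2.** *For every $k\ge2$, there are valuations, additive over binary signals, for which every truthful-in-expectation mechanism obtains at most a $1-1/(17\sqrt k)$ fraction of the optimum at some profile.*

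*Remark.* Theorem 1.1 assumes nothing about the number of bidders, the range of the values, or the influence of any one signal. We do not know whether its logarithm can be removed. Submodularity cannot be relaxed to subadditivity, since a factor of $2$ is then lost for every $k$ (Proposition 5.1).

When there is only one unit, a different mechanism gives the exact constant.

**Theorem 1.3.** *For one unit and valuations that are subadditive over signals, there is a universally truthful $3$-approximation. No universally truthful mechanism guarantees a ratio below $3$, even for three bidders with linear valuations.*

A recent preprint of Feldman [Fel26] also studies universally truthful single-item mechanisms under SOS. We have not been able to compare its theorems with ours. Theorem 1.3 may overlap with them in part or in full, and we claim no priority for it.

### 1.1 Our Techniques

**Prior approaches and their limitations.** The mechanism of [EFF+19] excludes a random half of the bidders and uses their signals to evaluate the rest. It loses one factor of $2$ in bidders and another in signals.

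With many units, nobody has to be excluded. The partition mechanism of Alon, Fischer, Procaccia, and Tennenholtz [AFPT11] for impartial selection forms $g$ random groups, gives each a quota of $k/g$, and evaluates each group from outside. This hides a $1/g$ fraction of the relevant information. However, the number of optimal bidders in a group fluctuates, so fixed quotas waste about a $\sqrt{g/k}$ fraction of the supply. Balancing the two losses gives $k^{-1/3}$.

**Our approach via recursive quotas.** We let the quotas adapt while the partition is refined. A group with quota $q$ tentatively selects its $q$ best members, evaluating each from her own signal and the signals outside the group. It then splits in half at random. Each half inherits the *number* of tentative winners it contains and selects again, now with the other half's signals available.

Consider a group at depth $d$. Its tentative set and its truly best set differ in value by about a $2^{-d}$ fraction. Both sets are fixed before the split, so they are divided in nearly the same proportions, and most mistakes can still be corrected inside the halves. The growth in the number of groups cancels against the shrinking of the mistakes. As a result, each level costs only an $O(1/\sqrt k)$ fraction of the optimum.

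**A single unit.** We order the bidders at random and sell to the first one who passes two tests. The signals before her must be worth more to her than the signals after her, and her value so far must exceed a threshold. A higher report by a later bidder makes both tests harder, which gives truthfulness. The analysis rearranges blocks of the order to turn runs with no sale into runs that sell to a good bidder. Comparing a random set with an identically distributed complement is an idea we borrow from Feige [Fei06] and from the Mirror Lemma of Correa and Cristi [CC23].

### 1.2 Further Related Work

*Interdependent values.* Under single crossing, optimal welfare is achievable for identical units; see [EFF+19] for references. Constant factors are known for SOS valuations even when the valuation functions are private [EFG+23, EFMM24]. Valuations that are subadditive over signals have been studied in online allocation [FMMR25].

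*Impartial selection.* Random partitions [AFPT11] are the closest precedent for Theorem 1.1. Aziz, Lev, Mattei, Rosenschein, and Walsh [ALM+19] let the quotas of a one-level partition depend on outside votes. Fischer and Klimm [FK15] select one agent by counting the votes of her predecessors in a random order.

## 2 Model and Preliminaries

**Model.** Each signal lies in a subset of $\mathbb R_{\ge0}$ containing $0$. Each $v_i$ is nonnegative, nondecreasing in every signal, and strictly increasing in $s_i$. Given a profile $s$ and a set $A\subseteq[n]$, we write $v_i(A)$ for the value of bidder $i$ when the signals outside $A$ are replaced by $0$. We abbreviate $v_i([n])$ to $v_i$, and let $\mathrm{OPT}$ be the sum of the $k$ largest values.

A valuation is *SOS* if the gain from raising one signal is nonincreasing in the other signals. The set function $A\mapsto v_i(A)$ is then submodular at every profile. A valuation is *subadditive over signals* if $v_i(A\cup B)\le v_i(A)+v_i(B)$ at every profile. Every SOS valuation has this property.

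**Truthfulness.** A mechanism is truthful if, whenever the others report their true signals, a bidder maximizes her utility by doing so, and that utility is nonnegative. We use the following characterization.

**Fact 2.1** ([RT16]; see also [EFF+19, LSZ22]). *An allocation rule admits truthful payments if and only if each bidder's probability of winning is nondecreasing in her own signal. This holds for deterministic rules and, with utilities in expectation, for randomized rules.*

We also need a standard sampling bound.

**Fact 2.2.** *If $g$ is nonnegative and submodular on subsets of $R$, and $A$ contains each element independently with probability $p$, then $\mathbb E[g(A)]\ge p\,g(R)$.*

Indeed, add the elements in a fixed order. Each is present with probability $p$, and it then contributes at least its marginal value over all earlier elements.

## 3 A $(1-O(\log k/\sqrt k))$-Approximation

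### 3.1 The Recursive-Quota Mechanism

Assume $n>k$, since otherwise everyone can be served. Ties are broken by index throughout.

> **Algorithm 1: Recursive quotas**
>
> 1. Let $L=\lfloor\frac12\log_2k\rfloor$. Give each bidder an independent uniform address in $\{0,1\}^L$. For a string $x$ with $|x|\le L$, let $N_x$ be the set of bidders whose address begins with $x$.
> 2. Give the empty string the quota $k$. Process the strings $x$ in order of length:
>    - Give each $i\in N_x$ the score $\sigma_x(i)=v_i\big(([n]\setminus N_x)\cup\{i\}\big)$.
>    - Let $S_x$ consist of the $q_x$ highest-scoring members of $N_x$, where $q_x$ is the quota of $x$.
>    - If $|x|<L$, set $q_{xb}=|S_x\cap N_{xb}|$ for $b\in\{0,1\}$.
> 3. Serve $\bigcup_{|x|=L}S_x$.

We always have $q_x\le|N_x|$, and the quotas at each depth sum to $k$. Thus the allocation is feasible. It uses $n(L+1)$ value queries.

**Lemma 3.1.** *For every choice of addresses, the allocation is monotone.*

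*Proof.* Raise $s_i$, and consider a string $x$ with $i\in N_x$. The other scores in $N_x$ do not change, and $\sigma_x(i)$ does not decrease. Suppose inductively that $q_x$ does not decrease. Increasing the quota only adds members to $S_x$. Increasing $\sigma_x(i)$ can only bring $i$ into $S_x$ in place of someone else. Neither change lowers the quota of the half containing $i$. Hence the quota at her full address does not decrease, and if she was selected there, she still is. ∎

### 3.2 Proof of Theorem 1.1

Fix a profile with $\mathrm{OPT}>0$. We may assume that $k$ is larger than a suitable constant. For a set $A$ of bidders, write $\mathrm{val}(A)=\sum_{i\in A}v_i$. Let $T_x$ consist of the $q_x$ members of $N_x$ with the highest true values, and define the *regret*
$$R_x=\mathrm{val}(T_x)-\mathrm{val}(S_x)\ge0.$$

We handle very large values by truncation. Let $\tau=4\,\mathrm{OPT}/k$ and $\overline{\mathrm{val}}(A)=\sum_{i\in A}\min\{v_i,\tau\}$. The set $H=\{i:v_i>\tau\}$ has fewer than $k/4$ members. Let $T^+$ consist of the $\min\{n,4k\}$ highest-valued bidders, so that $\mathrm{val}(T^+)\le4\,\mathrm{OPT}$. Let $G$ be the event that
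$$H\cap N_x\subseteq T_x\subseteq T^+\qquad\text{for all }x.$$

The first lemma says that regret decays with depth.

**Lemma 3.2.** *We have $\Pr[G]\ge1-1/\sqrt k$. Moreover, for every $d\le L$,*
$$\mathbb E\Big[\sum_{|x|=d}R_x\Big]\le5\cdot2^{-d}\,\mathrm{OPT}.$$

The second says that splitting a quota according to $S_x$ makes little of the regret permanent.

**Lemma 3.3.** *Let $|x|=d<L$, and condition on the first $d$ bits of every address. Then*
$$\mathbb E\big[\overline{\mathrm{val}}(T_{x0})+\overline{\mathrm{val}}(T_{x1})\big]\ge\overline{\mathrm{val}}(T_x)-\sqrt{\tau R_x/2}.$$

We derive the theorem before proving the lemmas.

*Proof of Theorem 1.1.* Universal truthfulness follows from Lemma 3.1 and Fact 2.1. Let $\Phi_d=\sum_{|x|=d}\overline{\mathrm{val}}(T_x)$. Lemma 3.3, the Cauchy–Schwarz inequality, and Lemma 3.2 give
$$\mathbb E[\Phi_d-\Phi_{d+1}]\le\sqrt{\frac\tau2\cdot2^d\cdot\mathbb E\sum_{|x|=d}R_x}\le\sqrt{\frac{10}k}\;\mathrm{OPT}.\tag{1}$$

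Let $e=\sum_{i\in H}(v_i-\tau)$, so that $\mathrm{OPT}=\Phi_0+e$. On $G$, the sets $T_x$ at depth $L$ cover $H$. The welfare is therefore
$$\sum_{|x|=L}\big(\mathrm{val}(T_x)-R_x\big)\ge\Phi_L+e\,\mathbf 1_G-\sum_{|x|=L}R_x.$$
Take expectations, and apply (1), Lemma 3.2, and $2^{-L}\le2/\sqrt k$. The expected welfare is at least
$$\Big(1-\frac{\sqrt{10}\,L+11}{\sqrt k}\Big)\mathrm{OPT}.\qquad∎$$

*Proof of Lemma 3.2.* The set $S_x$ is determined by the first $|x|$ bits of the addresses. Given these bits, $q_{xb}$ has distribution $\mathrm{Bin}(q_x,1/2)$. By induction, $q_x\sim\mathrm{Bin}(k,2^{-|x|})$, and its mean $\mu$ is at least $\sqrt k$.

The two inclusions defining $G$ hold at $x$ whenever $|H\cap N_x|\le q_x\le|T^+\cap N_x|$. They can fail only if one of the following occurs:

- $q_x<\mu/2$;
- $q_x>2\mu$;
- $|H\cap N_x|>\mu/2$;
- $n\ge4k$ and $|T^+\cap N_x|<2\mu$.

By Chernoff bounds, each has probability at most $\exp(-\mu/12)$. There are at most $2\sqrt k$ strings. Hence $G$ fails with probability at most $8\sqrt k\exp(-\sqrt k/12)$, which is at most $1/\sqrt k$ for large $k$.

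Scores never exceed true values, and $S_x$ maximizes the total score among subsets of $N_x$ of size $q_x$. Thus
$$R_x\le\sum_{i\in T_x}\big(v_i-\sigma_x(i)\big).$$
Fix a bidder $i$, and let $x(i)$ be the first $d$ bits of her address. Each other bidder lies outside $N_{x(i)}$ independently with probability $1-2^{-d}$. Applying Fact 2.2 to $A\mapsto v_i(A\cup\{i\})$ gives $\mathbb E[v_i-\sigma_{x(i)}(i)]\le2^{-d}v_i$.

On $G$, the total regret at depth $d$ is at most the sum of these nonnegative differences over the fixed set $T^+$. Outside $G$, it is at most $\mathrm{OPT}$. Its expectation is therefore at most $(4\cdot2^{-d}+1/\sqrt k)\,\mathrm{OPT}\le5\cdot2^{-d}\,\mathrm{OPT}$. ∎

*Proof of Lemma 3.3.* Let $A=T_x\setminus S_x$ and $B=S_x\setminus T_x$. Both are fixed by the conditioning, and they have the same size $m$. If $m=0$, the two halves of $T_x$ meet the two quotas and nothing is lost. So assume $m\ge1$.

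For $b\in\{0,1\}$, let $\alpha_b=|A\cap N_{xb}|$ and $\beta_b=|B\cap N_{xb}|$. Start with $S_x\cap N_{xb}$. Replace $\min\{\alpha_b,\beta_b\}$ uniformly chosen members of $B\cap N_{xb}$ by equally many uniformly chosen members of $A\cap N_{xb}$. The result is a subset of $N_{xb}$ of size $q_{xb}$, so its truncated value is at most that of $T_{xb}$.

Since $\alpha_0-\beta_0=\beta_1-\alpha_1$, exactly $|\alpha_0-\beta_0|$ members of $A$ are left out in total, and equally many members of $B$ remain. By symmetry, each member of $A$ is left out, and each member of $B$ remains, with the same probability
$$\rho=\frac{\mathbb E|\alpha_0-\beta_0|}m\le\frac1{\sqrt{2m}}.$$
Here we used that $\alpha_0-\beta_0$ has mean $0$ and variance $m/2$.

The two sets we built thus have expected total truncated value $\overline{\mathrm{val}}(T_x)-\rho\Gamma$, where $\Gamma=\overline{\mathrm{val}}(A)-\overline{\mathrm{val}}(B)$. Clearly $\Gamma\le m\tau$. Every value in $A$ is at least every value in $B$, and truncation does not increase differences, so also $0\le\Gamma\le R_x$. Therefore
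$$\rho\Gamma\le\frac{\sqrt{m\tau R_x}}{\sqrt{2m}}=\sqrt{\tau R_x/2}.\qquad∎$$

## 4 A 3-Approximation for a Single Unit

### 4.1 The Mechanism

Let $n\ge2$, and let the valuations be subadditive over signals. For a profile $s$, define
$$h_j(s)=\max_{\ell\in[n]}v_j(\{\ell\}),\qquad f_j(s)=\max\Big\{\frac{v_j(s)}2,\ \frac{v_j(s)+h_j(s)}3\Big\}.$$
Bidder $i$'s *threshold* is $\theta_i=\max_jf_j(0,s_{-i})$, computed with her own signal set to $0$. To break ties, fix for each $i$ some other bidder $i^+$.

> **Algorithm 2: First qualifier**
>
> 1. Order the bidders uniformly at random.
> 2. A bidder $i$ with predecessors $P$ and successors $\bar P$ is *eligible* if $v_i(P)>v_i(\bar P)$, or if these are equal and $i^+\in P$.
> 3. She *qualifies* if she is eligible and $v_i(P\cup\{i\})\ge\theta_i$.
> 4. Serve the first qualifier, if there is one.

Suppose the winner raises her signal. She still qualifies. For each earlier bidder $j$, the quantities $v_j(P)$ and $v_j(P\cup\{j\})$ are unchanged, while $v_j(\bar P)$ and $\theta_j$ can only increase. No earlier bidder starts to qualify, so the mechanism is universally truthful.

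Now fix a profile. Let $\mathcal Q_i$ be the family of predecessor sets with which $i$ qualifies. It is closed under taking supersets. Call such a family *self-dual* if it contains exactly one of every two complementary subsets of $[n]\setminus\{i\}$. The sets with which $i$ is eligible form a self-dual family containing $\mathcal Q_i$.

The next lemma uses only these properties.

**Lemma 4.1.** *Let $u\ne c$, and suppose that $\mathcal Q_u$ is self-dual. Let $W$, $O$, and $Z$ be the probabilities that the winner is $u$, that the winner lies outside $\{u,c\}$, and that nobody wins. Then*

1. $W\ge Z$;
2. $3W+2O\ge1$.

*Proof of the upper bound in Theorem 1.3.* Normalize $\mathrm{OPT}=1$. Let $w$ be a bidder of value $1$, let $h=h_w(s)$, and let $u$ maximize $f_u(s)$.

If $u$ is eligible, then $v_u(P\cup\{u\})\ge v_u(\bar P)$. Hence $v_u(P\cup\{u\})$ is at least $v_u/2$ by subadditivity, and at least $h_u(s)$ by monotonicity. It is therefore at least $f_u(s)\ge\theta_u$. So $u$ qualifies whenever she is eligible, and $\mathcal Q_u$ is self-dual.

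Since $v_u\ge\frac32f_u(s)\ge\frac32f_w(s)$, we have
$$v_u\ge\max\{3/4,\ (1+h)/2\}.\tag{2}$$
Subadditivity gives $v_w([n]\setminus\{i\})+v_w(\{i\})\ge1$ for every $i$. Consequently, for all $i\ne j$,
$$\theta_i\ge\tfrac12v_w([n]\setminus\{i\})\ge(1-h)/2,\tag{3}$$
$$\theta_i+\theta_j\ge\frac{v_w([n]\setminus\{i\})+v_w(\{j\})}3+\frac{v_w([n]\setminus\{j\})+v_w(\{i\})}3\ge\frac23.\tag{4}$$

Let $c$ have the smallest threshold among bidders other than $u$, and let $b=\min\{\theta_c,1/3\}$. By (2) and (3), $v_u\ge1-b$. By (4), every bidder outside $\{u,c\}$ has threshold at least $2/3-b$. A winner's value is at least her threshold. Writing $C$ for the probability that $c$ wins, the expected welfare is at least
$$(1-b)W+(2/3-b)O+bC.$$

This expression is linear in $b\in[0,1/3]$. At $b=0$ it equals $(3W+2O)/3$. At $b=1/3$ it equals $(1+W-Z)/3$. By Lemma 4.1, both are at least $1/3$. ∎

### 4.2 Proof of Lemma 4.1

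For the first part, map each order $(A,u,B)$ to $(B,u,A)$. This is a bijection. If nobody qualifies in the first order, then $B\in\mathcal Q_u$. The members of $B$ have only lost predecessors in the second order, so $u$ wins there.

For the second part, enlarge $\mathcal Q_c$ to a self-dual family. This cannot increase $W$ or $O$. Reversing the order shows that $c$ now qualifies with probability $1/2$. Let $D$ be the probability that she qualifies but does not win. Then $W+O+Z=1/2+D$, so it suffices to prove
$$W+2D\ge2Z.\tag{5}$$

**A correction term.** The bidders $u$ and $c$ cut the order into three possibly empty *blocks*. For an order $(X,c,Y,u,V)$, let $I$ indicate that nobody before $u$ qualifies, and set
$$\Psi=I\cdot\big(\mathbf 1[V\in\mathcal Q_c]-\mathbf 1[Y\in\mathcal Q_c]\big).$$
Set $\Psi=0$ when $u$ precedes $c$. We claim that $\mathbb E[\Psi]\ge0$.

Condition on $c$ preceding $u$ and on the list $X$. Then $Y$ is a uniformly random subset of the remaining bidders, of uniformly random size. Equivalently, we draw $p$ uniformly from $[0,1]$ and put each of them in $Y$ independently with probability $p$.

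The conditional mean of $I$ given the set $Y$ is nonincreasing in $Y$, because deleting a bidder from the middle block only removes predecessors. The second factor of $\Psi$ is also nonincreasing in $Y$, and it has mean $0$ by symmetry. Apply Harris's inequality for each fixed $p$, and then Chebyshev's inequality for monotone functions of $p$. The two factors are nonnegatively correlated, which proves the claim.

**Twelve rearrangements.** Fix three ordered blocks $B_1,B_2,B_3$. There are twelve ways to permute them and to choose which separator is $u$. Applying a uniform such rearrangement to a uniform order gives a uniform order. Let $\#W,\#D,\#Z$ count the corresponding events among the twelve, and let $\Sigma$ be the sum of $\Psi$ over them. To prove (5), it is enough to show
$$\#W+2\#D-\Sigma\ge2\#Z.\tag{6}$$

A self-dual family contains no two disjoint sets. So at most one block, the *$c$-block*, lies in $\mathcal Q_c$, and at most one, the *$u$-block*, lies in $\mathcal Q_u$. Let $I_{ab}$ be the value of $I$ in the order beginning $(B_a,c,B_b,u)$. If $I_{ab}=1$, then $u$ wins that order unless its last block is the $u$-block.

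If there is no $c$-block, then $\Sigma=0$. Otherwise, name the $c$-block $B_1$. Then
$$\Sigma=I_{23}+I_{32}-I_{21}-I_{31}.$$

Call a block *hot* if it contains a qualifier when placed first. It then contains one in every position. Suppose some block is hot, so that $\#Z=0$. If $\Sigma\le0$, then (6) holds. If $\Sigma>0$, then neither $B_2$ nor $B_3$ is hot, so $B_1$ is. An order beginning $(B_1,c)$ then contributes to $\#D$, and (6) follows from $\Sigma\le2$.

Assume now that no block is hot. Let $\kappa=1$ if the $c$-block exists and contains no qualifier even when placed last, and let $\kappa=0$ otherwise. If $\kappa=1$, then $I_{21}=I_{31}=1$. By self-duality, an order with no qualifier ends either with $u$ followed by the $u$-block, or with $c$ followed by the $c$-block. The first kind contributes at most $2$ to $\#Z$, and the second at most $2\kappa$.

If there is a $u$-block, then $u$ wins both orders that begin with this block followed by $u$. Each of them also counts in $\#D$ unless it ends with the $c$-block. There are four cases.

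- *There is no $u$-block.* Then $\#Z\le2\kappa$. If there is no $c$-block either, (6) is immediate. Otherwise $\#W\ge I_{21}+I_{31}+I_{23}+I_{32}$, so $\#W-\Sigma\ge4\kappa$.
- *There is a $u$-block but no $c$-block.* The left side of (6) is at least $6$, and $\#Z\le2$.
- *The $u$-block is the $c$-block $B_1$.* Then $\#W\ge2+I_{21}+I_{31}$ and $\#D\ge2$. The left side is at least $4+4\kappa$, and $\#Z\le2+2\kappa$.
- *The two blocks are different, and the $u$-block is $B_2$, say.* Then $\#W\ge2+I_{21}+I_{23}+I_{32}$ and $\#D\ge1$. The left side is at least $4+3\kappa$. Since $u$ wins $(B_2,u,B_3,c,B_1)$, we have $\#Z\le2+\kappa$.

In each case (6) holds. ∎

## 5 Lower Bounds

### 5.1 Many Units

*Proof of Theorem 1.2.* Let $t=\lfloor\sqrt{k/2}\rfloor\ge1$. There are $2t$ *leaders*, and leader $j$ has value $\frac12+\frac14s_j$. She has $2t$ *followers*, each with value $s_j$ plus the follower's own signal. A further $k-2t^2$ bidders each have value $1$ plus their own signal. Only leaders will have nonzero signals.

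First give signal $1$ to a uniformly random set of $t-1$ leaders. Let $p$ be the probability that a uniformly random leader with signal $0$ is served. Exactly $k$ bidders have positive value, so the expected loss is at least $(t+1)(1-p)/2$.

Now raise that leader's signal to $1$. This produces a uniformly random set of $t$ leaders with signal $1$, and she is a uniformly random member of it. By Fact 2.1, she is served with probability at least $p$. Exactly $k$ bidders now have value $1$, and each served leader costs at least $1/4$. The expected loss is at least $tp/4$.

One of the two losses is at least $t/6$. The theorem follows from $\mathrm{OPT}\le k$ and $t\ge\sqrt{k/8}$. ∎

**Proposition 5.1.** *For every $k$, no truthful-in-expectation mechanism guarantees a ratio below $2$ for valuations that are subadditive over signals.**Proof.* Form $k$ groups of $N$ bidders with binary signals. Bidder $i$ has value $2+\eta s_i$ if everyone else in her group has signal $1$, and $1+\eta s_i$ otherwise. These valuations are subadditive.

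Give signal $0$ to one uniformly random member of each group, and signal $1$ to everyone else. The optimum is $2k$. Fix the signals outside one group. When all of that group's signals are $1$, its members' winning probabilities sum to at most $k$. By Fact 2.1, its chosen member therefore wins with probability at most $k/N$. The expected welfare is at most $k(1+\eta)+k^2/N$. Let $\eta\to0$ and $N\to\infty$. ∎

### 5.2 One Unit

The distribution below is the multiscale construction familiar from lower bounds for directed cuts in acyclic graphs [ABG+07, CMM07].

*Proof of the lower bound in Theorem 1.3.* Index three bidders modulo $3$. For large integers $M$ and $r$, let
$$v_i(s)=s_{i-1}+s_i/M.$$
For $1\le a<b\le2^r$, let $s^{i,a,b}$ be the profile with $(s_i,s_{i+1},s_{i+2})=(M^a,M^b,0)$. Here bidder $i+2$ has value $M^b$, and the others have value at most $2M^{b-1}$. Fix a deterministic monotone rule, and say that it *succeeds* at this profile if it serves bidder $i+2$.

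The rule cannot succeed at both $s^{i,a,b}$ and $s^{i+1,b,c}$. If it did, monotonicity would make it serve both $i+2$ and $i$ at $(s_i,s_{i+1},s_{i+2})=(M^a,M^b,M^c)$. Let $U_i$ be the set of $b$ for which the rule succeeds at some $s^{i,a,b}$. Success at $s^{i,a,b}$ then requires $a\notin U_{i-1}$ and $b\in U_i$.

Choose a depth uniformly from $\{0,\dots,r-1\}$, and then a uniform dyadic interval of $[2^r]$ at that depth. Choose $a$ uniformly from its left half, $b$ uniformly from its right half, and $i$ uniformly. Write $p_i-\Delta_i$ and $p_i+\Delta_i$ for the densities of $U_i$ in the two halves. Given the interval, the success probability is at most
$$\frac13\sum_i\big((1-p_{i-1})p_i+|\Delta_{i-1}|+|\Delta_i|\big).$$

The sum $\sum_i(1-p_{i-1})p_i$ is at most $1$, since it is the expected number of steps from $0$ to $1$ around a cycle of three independent bits. The densities of $U_i$ along a random chain of dyadic intervals form a martingale in $[0,1]$. Its $r$ increments have total variance at most $1/4$, so $\mathbb E|\Delta_i|\le1/(2\sqrt r)$.

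Every deterministic monotone rule thus succeeds with probability at most $1/3+1/\sqrt r$, and so does every distribution over such rules. At some profile, the mechanism obtains at most a $1/3+1/\sqrt r+2/M$ fraction of the optimum. ∎
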